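\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem*{The*}{Theorem}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\theoremstyle{remark}
\newtheorem{Rk}[The]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Wh}{Wh}

\begin{document}

\title[Basic sets via the Weil representation]{Basic sets for unipotent $2$-blocks of classical groups via the Weil representation}
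\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Chaneb's theorem that the unipotent $2$-blocks of a simple group of type $B$, $C$ or $D$ in odd characteristic, other than a spin or half-spin group, have a unitriangular basic set. The characters are obtained by iterated theta lifting, and their multiplicities in generalized Gelfand--Graev representations are computed by linear algebra.
\end{abstract}

\maketitle

\section*{Introduction}

Let $q$ be a power of a prime $p$, let $\G$ be a connected reductive group over $\F_q$ with Frobenius endomorphism $F$, and put $G=\G^F$. For a prime $\ell\neq p$, one expects that suitable rows of the decomposition matrix of the unipotent $\ell$-blocks of $G$ form a square unitriangular matrix. The characters labelling these rows are then called a \emph{unitriangular basic set}.

\smallskip

For good $\ell$, and under a condition on the centre, the unipotent characters form a basic set by Geck--Hiss \cite{GH91}. Brunat--Dudas--Taylor \cite{BDT} proved its unitriangularity for $p$ good and $\ell$ very good. For bad $\ell$, Geck \cite{Ge94} treated classical groups with connected centre, and Roth \cite{Ro} adjoint exceptional groups. Our subject is the following extension of Geck's result.

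\begin{The*}[Chaneb \cite{Ch}]
Let $p$ be odd and $\ell=2$. If $\G$ is simple of type $B$, $C$ or $D$ and is neither a spin nor a half-spin group, then the unipotent blocks of $G$ have a unitriangular basic set.
\end{The*}

Chaneb's proof has two halves. He counts the Brauer characters using the Bonnaf\'e--Rouquier Morita equivalence and a bijection between semisimple classes of odd order in $G$ and its dual. He then quotes from Geck--H\'ezard \cite{GH08} and Taylor \cite{Ta13} the existence of characters with prescribed multiplicities in the generalized Gelfand--Graev representations (GGGRs). Most of the difficulty lies in this quotation. It rests on Lusztig's classification of characters, a case-by-case study of the Springer correspondence, and the theory of unipotent supports \cite{Lu92,Ta16}, hence on character sheaves. For large $p$, Wang \cite[\S1.3]{Wa} has recently obtained such characters in another way, from Lusztig's classification and the solution of the finite Gan--Gross--Prasad problem.

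\smallskip

The proof given here needs none of these results. It has three steps.
\begin{itemize}
\item An upper bound for the number of Brauer characters is enough, and it follows in a few lines from the character formula for Lusztig restriction.
\item If $X$ is a nilpotent element in the Lie algebra of a symplectic or orthogonal space $V$, then $V/\ker X$ is a smaller space of the opposite type. Repeating this and lifting the trivial character back through Weil representations gives a character $\pi_X$. Its multiplicities in the GGGRs are unitriangular, essentially by Witt's theorem.
\item The relevant constituent of $\pi_X$ lies in a unipotent block because, modulo $2$, it shares a constituent with the permutation character on flags.
\end{itemize}
Very even classes and the groups ${}^3D_4(q)$ are handled with the Mackey formula.

\smallskip

Several of the ideas are borrowed. The use of GGGRs to produce basic sets is Geck's \cite{Ge94}. The passage from $V$ to $V/\ker X$ comes from Kraft--Procesi \cite{KP}, and theta lifting along it is familiar for real groups \cite{BMSZ}. The transfer of generalized Whittaker models under theta lifting is due to Gomez--Zhu \cite{GZ} over local fields, after M\oe glin in the stable range; a version over finite fields of large characteristic is in \cite[\S8]{Wa}. We give a short proof of the case we need, for every odd $p$ and over a $2$-adic ring of coefficients. This integral form is what makes the third step possible.

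\smallskip

Section 1 collects the standard facts that we use. Section 2 proves the theorem when $F$ does not induce a triality, and Section 3 deals with ${}^3D_4(q)$.

\section{Background}

Throughout, $p$ is odd and $\G$ is as in the theorem. We fix a $2$-modular system $(K,\cO,k)$ which is large enough for all groups considered, and a non-trivial character $\psi:\F_q\to\cO^\times$. We write $\xi$ for the quadratic character of $\F_q^\times$. Modules over $K$ are identified with their characters. A \emph{modular constituent} of a character is an irreducible Brauer character occurring in its reduction.

\subsection{Unipotent blocks}

Let $B_1(G)$ be the union of the Lusztig series $\cE(G,t)$, where $t$ runs over the semisimple $2$-elements of the dual group. By Brou\'e--Michel \cite{BM} it is a union of blocks, the \emph{unipotent blocks}. It contains the constituents of $\Ind_B^G\theta$ whenever $B$ is a Borel subgroup and $\theta$ is a linear character with $\theta^2=1$.

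Let $\bL$ be an $F$-stable Levi subgroup of $\G$ and $L=\bL^F$. We use three basic facts of Deligne--Lusztig theory, see \cite[Prop.~15.7]{CE} and \cite[Prop.~12.2]{DM}.
\begin{enumerate}
\item[(a)] $R_L^G$ maps $\Z\cE(L,t)$ into $\Z\cE(G,t)$. By adjunction, ${}^*R_L^G$ maps $\Z B_1(G)$ into $\Z B_1(L)$.
\item[(b)] $Z(\bL)^F$ acts through $\theta$ on every constituent of $R_T^L(\theta)$. So its elements of odd order act trivially on the members of $B_1(L)$.
\item[(c)] Let $f$ be a class function on $G$ and let $u\in L$ be unipotent. Then ${}^*R_L^Gf(u)$ is a linear combination of values of $f$ at unipotent elements. If $s\in G$ is semisimple and $\bL=C_\G^\circ(s)$, then ${}^*R_L^Gf(su)=f(su)$.
\end{enumerate}

\subsection{Generalized Gelfand--Graev representations}

A \emph{space} is a finite-dimensional $\F_q$-vector space with a non-degenerate symmetric or alternating form. The adjoint of a linear map $a$ between two spaces is defined by $(av,v')=(v,a^*v')$. Thus $a^{**}=a$ if the spaces have the same type, and $a^{**}=-a$ otherwise. Let $I(V)$ be the isometry group of a space $V$, and let $\g=\{x\in\End V\mid x^*=-x\}$. The trace form is non-degenerate on $\g$. The Cayley transform $c(u)=(u-1)(u+1)^{-1}$ is an equivariant bijection from the unipotent elements of $I(V)$ to the nilpotent elements of $\g$.

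Let $X\in\g$ be nilpotent. The normal form of $X$ \cite[IV.2]{SS} gives a grading $V=\bigoplus_{i\in\Z}V_i$ with
\[
(V_i,V_j)=0\ \ (i+j\neq0),\qquad XV_i\subset V_{i-2},\qquad X^i:V_i\xrightarrow{\sim}V_{-i}\ \ (i\geq0).
\]
The filtration $\cF^X_i=V_{\leq i}$ is the only filtration $\cF$ such that $X\cF_i\subset\cF_{i-2}$ and $X^i$ induces bijections $\cF_i/\cF_{i-1}\to\cF_{-i}/\cF_{-i-1}$. Any two such gradings are therefore conjugate by a unipotent isometry commuting with $X$, namely the map between them which induces the identity on the associated graded space. Spaces of linear maps inherit gradings, and taking adjoints preserves degrees.

Let $N_X$ (resp.\ $U_X$) be the group of $u\in I(V)$ such that $u-1$ has degree $\geq1$ (resp.\ $\geq 2$). Then $c(U_X)=\g_{\geq2}$, and
\[
\psi_X(u)=\psi\big(\tr(Xc(u))\big)
\]
is an $N_X$-invariant linear character of $U_X$. The form $\tr(X[a,b])$ on $\g_1\simeq N_X/U_X$ is non-degenerate, because the centraliser of $X$ preserves $\cF^X$. So $N_X$ has a unique irreducible character $\zeta_X$ above $\psi_X$, and $\zeta_X(1)=|\g_1|^{1/2}$. Inducing $\zeta_X$ gives Kawanaka's GGGR \cite{Ka}, which is projective since $|N_X|$ is odd.

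For an ordinary or Brauer character $\pi$ of a group of similitudes containing $I(V)\cap\mathrm{SL}(V)$, put
\[
m_X(\pi)=\langle\pi|_{N_X},\zeta_X\rangle=|\g_1|^{-1/2}\langle\pi|_{U_X},\psi_X\rangle .
\]
This non-negative integer does not depend on the grading, and $m_{hXh^{-1}}({}^h\pi)=m_X(\pi)$ for every similitude $h$.

\subsection{The Weil representation}

Let $(W,\langle\,,\rangle)$ be a symplectic space. The Weil representation $\omega=\omega_W$ of $\Sp(W)$ has dimension $|W|^{1/2}$. It carries operators $\rho(v)$, $v\in W$, which have trace zero for $v\ne0$ and satisfy
\[
\rho(v)\rho(w)=\psi(\tfrac12\langle v,w\rangle)\rho(v+w),\qquad \omega(g)\rho(v)\omega(g)^{-1}=\rho(gv).
\]
We use G\'erardin's normalisation \cite[Thm.~2.4]{Ger}, which has the following property.
\begin{enumerate}
\item[(W)] If $E\subset W$ is totally isotropic, then the stabiliser of $E$ in $\Sp(W)$ acts on the $\rho(E)$-fixed vectors by $g\mapsto\xi(\det g|_E)\,\omega_{E^\perp/E}(g)$.
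\end{enumerate}
Fix an $\cO$-lattice $\omega_\cO\subset\omega$ stable under $\rho(W)$ and $\Sp(W)$.

Put $\Pi=\xi(-1)^{\dim W/2}\omega(-1)$ and $\Pi_v=\rho(2v)\Pi$. The \emph{symbol} of $f\in\End\omega$ is the function $v\mapsto\tr(f\Pi_v)$ on $W$. A \emph{coisotropic coset} is a set $A=a+E^\perp$ with $E$ totally isotropic. To it we attach the idempotent
\[
f_A=\frac1{|E|}\sum_{y\in E}\psi(\langle a,y\rangle)\rho(y)=\rho(a)f_{E^\perp}\rho(a)^{-1}.
\]
Its rank is $|E^\perp/E|^{1/2}$, and (W) describes the action on $f_A\omega$ of the elements which stabilise $E$ and fix $a$. Part (2) of the next lemma is a variant of a known kernel formula, see \cite{GuHa}.

\begin{Lem}\label{symbol}
\leavevmode
\begin{enumerate}
\item Taking symbols is injective and $\Sp(W)$-equivariant.
\item If $u\in\Sp(W)$ is unipotent, the symbol of $\omega(u)$ is $\psi(\langle c(u)v,v\rangle)$.
\item If the symbol of an idempotent $e$ is the indicator function of a disjoint union of coisotropic cosets $A_i$, then $e\omega_\cO=\bigoplus_i f_{A_i}\omega_\cO$.
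\item Let $H\subset\Sp(W)$ be a subgroup stabilising a coisotropic coset $A$, and let $\lambda$ be a linear character of $H$. If the symbol of $\omega(h)$ equals $\lambda(h)$ on $A$ for all $h\in H$, then $H$ acts on $f_A\omega$ by $\lambda$.
\end{enumerate}
\end{Lem}

\begin{proof}
We have $\tr(\Pi_v\Pi_w)=\tr(\rho(2v)\rho(-2w))=|W|^{1/2}\delta_{v,w}$. So the $\Pi_v$ form an orthogonal basis of $\End\omega$, permuted by $\Sp(W)$. This gives (1).

For (2), choose a $u$-stable Lagrangian $\Lambda$. As a $\Lambda$-module $\omega$ is regular, and $g=\Pi\omega(u)$ permutes its eigenlines as $-u$ permutes the characters of $\Lambda$. Only the trivial character is fixed, and $g$ acts trivially on that line by (W). Hence $\tr g=1$. Now write $2v=y+uy$. Then $\rho(y)g\rho(y)^{-1}=\psi(\frac12\langle y,uy\rangle)\rho(2v)g$. So the symbol at $v$ is $\psi(-\frac12\langle y,uy\rangle)=\psi(\langle c(u)v,v\rangle)$.

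In particular $\tr\Pi_v=1$. Thus $\rho(y)$ has symbol $\psi(\langle y,v\rangle)$, and the symbol of $f_A$ is the indicator function of $A$. In (3) we get $e=\sum f_{A_i}$. Comparing traces gives $e\omega=\bigoplus f_{A_i}\omega$, and the same holds for $\omega_\cO$ because every $f_{A_i}$ preserves it. In (4), orthogonality of the $\Pi_v$ gives $\tr(\omega(h)f_A)=\lambda(h)\tr f_A$.
\end{proof}

Let $V$ and $V'$ be spaces of opposite types. Then $W=\Hom(V,V')$ is symplectic for $\langle w_1,w_2\rangle=\tr(w_1^*w_2)$, and $I(V)\times I(V')$ acts on it by $w\mapsto g'wg^{-1}$. We have $w^*w\in\g$ and $ww^*\in\g'$. By Lemma \ref{symbol}(2), unipotent elements $u\in I(V)$ and $u'\in I(V')$ have the symbols
\begin{equation}\label{moment}
\psi\big(\tr(c(u)\,w^*w)\big)\qquad\text{and}\qquad\psi\big(-\tr(c(u')\,ww^*)\big).
\end{equation}
The \emph{theta lift} of a character $\pi'$ of $I(V')$ is the character $\Theta(\pi')=(\omega\otimes\pi')^{I(V')}$ of $I(V)$.

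\section{A basic set for symplectic and orthogonal groups}

\subsection{Recognising a basic set}

In this subsection $F$ may induce a triality. Let $n$ be the number of unipotent classes of $G$.

\begin{Lem}\label{count}
The unipotent blocks of $G$ contain at most $n$ irreducible Brauer characters.
\end{Lem}

\begin{proof}
Let $f$ be a linear combination of characters in $B_1(G)$ which vanishes on unipotent elements. It suffices to show that $f$ vanishes on every element of odd order. Let $su$ be the Jordan decomposition of such an element. Then $s$ lifts to an element of odd order of a symplectic or special orthogonal group. The lift has no eigenvalue $-1$, so $\bL=C^\circ_\G(s)$ is a Levi subgroup. Now (a), (b) and (c) give
\[
f(su)={}^*R_L^Gf(su)={}^*R_L^Gf(u)=0.\qedhere
\]
\end{proof}

The usual criterion (compare \cite[Prop.~2.1]{Ch}) needs only this inequality.

\begin{Pro}\label{criterion}
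Let $\chi_1,\dots,\chi_n\in B_1(G)$, and let $\Phi_1,\dots,\Phi_n$ be projective characters of $G$ with $\langle\chi_i,\Phi_i\rangle=1$ and $\langle\chi_i,\Phi_j\rangle=0$ for $i<j$. Then the $\chi_i$ form a unitriangular basic set for the unipotent blocks.
\end{Pro}

\begin{proof}
Scalar products of Brauer characters with projective characters are non-negative integers. So $\chi_j$ has a modular constituent $\varphi_j$ with $\langle\varphi_j,\Phi_j\rangle>0$. It occurs once in $\chi_j$ and does not occur in $\chi_i$ for $i<j$. The $\varphi_j$ are therefore distinct, and by Lemma \ref{count} they are all the irreducible Brauer characters of the unipotent blocks.
\end{proof}

\subsection{Constructing the characters}

Let $X\in\g$ be nilpotent. Put $V(X)=V/\ker X$, and let $T:V\to V(X)$ be the projection. The form $(Tv_1,Tv_2)=(v_1,Xv_2)$ makes $V(X)$ a space of the type opposite to that of $V$. If $X'$ denotes the endomorphism of $V(X)$ induced by $X$, then
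\[
T^*T=X,\qquad TT^*=X'.
\]
The subspaces $V(X)_i=T(V_{i+1})$ form a grading for $X'$ as in \S1.2, and $T$ has degree $-1$. Writing $d_i=\dim V_i$, we have $\dim V(X)_i=d_{|i|+1}$. For $W=\Hom(V,V(X))$ it follows that
\begin{equation}\label{dim}
\dim W_0=\sum_{i\geq0}d_id_{i+1}+\sum_{i\geq1}d_id_{i+1}=\dim\g_1+\dim\g'_1 .
\end{equation}
The next statement is our integral version of the theorem of Gomez--Zhu \cite{GZ}.

\begin{Pro}\label{transfer}
Let $V'$ be a space of the type opposite to that of $V$, with $\dim V'\leq\rk X$. Let $\Wh_X$ be the $\psi_X$-eigenspace of $U_X$ in the lattice $\omega_\cO$ attached to $W=\Hom(V,V')$.
\begin{enumerate}
\item If $V'$ is not isometric to $V(X)$, then $\Wh_X=0$.
\item If $V'=V(X)$, then $\Wh_X$ is a projective $\cO I(V')$-module, and its dual has character $|\g_1|^{1/2}\Ind_{N_{X'}}^{I(V')}\zeta_{X'}$.
\end{enumerate}
Hence, for every character $\pi'$ of $I(V')$, the number $m_X(\Theta(\pi'))$ is $0$ in the first case and $m_{X'}(\pi')$ in the second.
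\end{Pro}

\begin{proof}
The orthogonal of $c(U_X)=\g_{\geq2}$ is $\g_{\geq-1}$. So by \eqref{moment}, the symbol of the projector onto $\Wh_X$ is the indicator function of
\[
\Sigma=\{w\in W\mid w^*w\in X+\g_{\geq-1}\}.
\]
Let $s:V(X)\to V$ be a section of $T$, homogeneous of degree $1$. Then $s^*X=(Ts)^*T=T$. Let $w\in\Sigma$. The map $s^*w^*w-T$ has degree $\geq0$, so $(ws)^*(ws)-1$ has degree $\geq1$. As $p$ is odd, the binomial series gives a self-adjoint square root $r$ of $(ws)^*(ws)$, with $r-1$ of degree $\geq1$. Then $g'=wsr^{-1}$ is an isometric embedding of $V(X)$ into $V'$. It is bijective since $\dim V'\le\rk X$. This proves (1).

Now let $V'=V(X)$, and consider the coisotropic coset $A=T+W_{\geq0}$. It is contained in $\Sigma$ and stable under $N_{X'}$. For $w$ and $g'$ as above,
\[
g'^{-1}w=g'^*w=r^{-1}s^*w^*w\in A .
\]
If $w_1,w_2\in A$ and $hw_1=w_2$ with $h\in I(V')$, then $h=(w_2s)(w_1s)^{-1}\in N_{X'}$. So $\Sigma$ is the disjoint union of the cosets $hA$, for $h\in I(V')/N_{X'}$. By Lemma \ref{symbol}(3),
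\[
\Wh_X=\Ind_{N_{X'}}^{I(V')}(f_A\omega_\cO),
\]
which is projective. For $w\in A$ we have $ww^*\in X'+\g'_{\geq-1}$. So $U_{X'}$ acts on $f_A\omega$ by $\psi_{X'}^{-1}$, by \eqref{moment} and Lemma \ref{symbol}(4). The dual of $f_A\omega$ is thus a multiple of $\zeta_{X'}$. Its dimension is $|W_0|^{1/2}$, so the multiplicity is $|\g_1|^{1/2}$ by \eqref{dim}.
\end{proof}

\begin{Def}
We define a character $\pi_X$ of $I(V)$ by induction on $\dim V$. It is trivial if $V=0$, and otherwise $\pi_X=\Theta(\pi_{X'})$, lifted from $I(V(X))$.
\end{Def}

We order the sequences $r(X)=(\rk X,\rk X^2,\dots)$ lexicographically. Note that $r(X')$ is $r(X)$ without its first term.

\begin{Pro}\label{pi}
Let $X,Y\in\g$ be nilpotent, with $r(Y)\geq r(X)$.
\begin{enumerate}
\item $m_Y(\pi_X)$ is $1$ if $Y$ is $I(V)$-conjugate to $X$, and $0$ otherwise.
\item The element $-1\in I(V)$ acts trivially on $\pi_X$.
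\item Every similitude of $V$ commuting with $X$ fixes $\pi_X$.
\end{enumerate}
\end{Pro}

\begin{proof}
We use induction on $\dim V$, the case $V=0$ being clear.

(1) Proposition \ref{transfer} gives $m_X(\pi_X)=m_{X'}(\pi_{X'})=1$. Suppose that $m_Y(\pi_X)\neq0$. Since $\dim V(X)\leq\rk Y$, the same proposition allows us to identify $V(Y)$ with $V(X)$, and gives $m_{Y'}(\pi_{X'})\neq0$. By induction we may choose the identification so that $Y'=X'$. The two projections $T_X,T_Y:V\to V(X)$ then satisfy $T_XT_X^*=T_YT_Y^*$. This says that the form of $V$ has the same pull-back under the injections $T_X^*$ and $T_Y^*$. By Witt's theorem $T_Y^*=gT_X^*$ for some $g\in I(V)$, whence $Y=gXg^{-1}$.

(2) The element $(-1,-1)$ acts trivially on $W$, hence on $\omega\otimes\pi_{X'}$.

(3) Such a similitude $h$ induces a similitude $h'$ of $V(X)$ which has the same multiplier and commutes with $X'$. The map $w\mapsto h'wh^{-1}$ lies in $\Sp(W)$. So conjugation by $(h,h')$ fixes the character of $\omega$, and $h'$ fixes $\pi_{X'}$ by induction.
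\end{proof}

\subsection{Finding their blocks}

Let $B(V)$ be the stabiliser in $I(V)$ of a maximal flag of totally isotropic subspaces. We say that a character of $I(V)$ is \emph{of Borel type} if all its modular constituents occur in $\Ind_{B(V)}^{I(V)}1$. Twisting by a linear character of order $2$ does not affect this property.

For $V$ and $V'$ of opposite types, let $\theta_V$ be the character $(\xi\circ\det)^{\dim V/2}$ of $I(V')$ if $V$ is symplectic, and the trivial character otherwise. The inductive step below is the rank one case of Kudla's filtration \cite{Ku}, \cite[Prop.~2.1]{MQZ}. We derive it in order to keep track of the signs.

\begin{Lem}\label{kudla}
The character $M(V,V')=\Theta\big(\Ind_{B(V')}^{I(V')}\theta_V\big)$ is of Borel type.
\end{Lem}

\begin{proof}
Note that $M(V,V')$ is the $\theta_V$-eigenspace of $B(V')$ in $\omega$. We use induction on $\dim V'$, the case $V'=0$ being clear.

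Suppose first that $V'\neq0$ is anisotropic. Then $B(V')=I(V')$, and $V=\Lambda\oplus\Lambda^-$ is symplectic, with $\Lambda$ and $\Lambda^-$ Lagrangian. The Schr\"odinger model of $\omega$ has a basis $\delta_a$, $a\in\Hom(\Lambda,V')$, and $g'\delta_a=\theta_V(g')\delta_{g'a}$ by (W). So the orbit sums form a basis of $M(V,V')$. The unipotent radical of the stabiliser of $\Lambda$ acts on $\delta_a$ by the character attached to the form $(a\,\cdot\,,a\,\cdot\,)$ on $\Lambda$. This form has radical $\ker a$, so by Witt's theorem it determines the orbit of $a$. The orbit sums thus afford distinct characters, and $\sum_a\delta_a$ generates $M(V,V')$. By (W), the stabiliser of $\Lambda^-$ acts on this vector by a character of order at most $2$. This stabiliser contains a conjugate of $B(V)$, which settles the case.

Otherwise let $\langle y\rangle$ be the line of the flag in $V'$, and let $N'$ be the unipotent radical of its stabiliser. Put $V'[y]=y^\perp/\langle y\rangle$, so that $B(V')=N'\rtimes(\F_q^\times\times B(V'[y]))$. The orthogonal of $c(N')$ in $\g'$ is the stabiliser of $\langle y\rangle$. By \eqref{moment}, the symbol of the projector onto $\omega^{N'}$ is therefore the indicator function of $\{w\mid ww^*y\in\langle y\rangle\}$. This set is the disjoint union of the sets
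\[
A_x=\{w\mid w^*y=x,\ wx\in\langle y\rangle\},
\]
where $x\in V$ is isotropic (possibly zero), because $(x,x)=(wx,y)$. Each $A_x$ is a coset of $E_x^\perp$, where
\[
E_x=\{w\mid wV\subset y^\perp,\ w(x^\perp)\subset\langle y\rangle\},\qquad E_x^\perp/E_x=\Hom(V[x],V'[y]).
\]
So $\omega^{N'}=\bigoplus_xf_{A_x}\omega$ by Lemma \ref{symbol}(3). By (W), the term $x=0$ is the Weil representation of $I(V)\times I(V'[y])$, twisted by $\xi\circ\det$ on the first factor.

The other terms, if there are any, are permuted transitively by $I(V)$, and $\F_q^\times\subset B(V')$ rescales their indices. Fix $x\neq0$ and let $P\subset I(V)$ be the stabiliser of $\langle x\rangle$. For $w\in A_x$ we have $w^*wx\in\langle x\rangle$. So the unipotent radical of $P$ acts trivially on $f_{A_x}\omega$, by \eqref{moment} and Lemma \ref{symbol}(4). Fix Levi complements by completing $x$ and $y$ to hyperbolic pairs $(x,x^-)$ and $(y,y^-)$. The point of $A_x$ whose adjoint kills $(y^-)^\perp$ is fixed by $I(V[x])\times I(V'[y])$, and by the copy of $\F_q^\times$ which rescales $x$ and $y$ equally. By (W), the latter group acts on $f_{A_x}\omega$ by signs. The former acts by its Weil representation, twisted by $\xi\circ\det$ on both factors. On $I(V'[y])$ we have $\theta_V\cdot(\xi\circ\det)=\theta_{V[x]}$. Taking eigenspaces, we get
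\[
M(V,V')\ \subset\ (\xi\circ\det)\otimes M(V,V'[y])\ \oplus\ \Ind_P^{I(V)}\big(\eta\otimes M(V[x],V'[y])\big)
\]
for a linear character $\eta$ of $P$ with $\eta^2=1$. Both terms are of Borel type, by the inductive hypothesis and transitivity of induction.
\end{proof}

Since $m_X(\pi_X)=1$, the character $\pi_X$ has exactly one modular constituent $\varphi_X$ with $m_X(\varphi_X)\neq0$.

\begin{Pro}\label{block}
The Brauer character $\varphi_X$ occurs in $\Ind_{B(V)}^{I(V)}1$.
\end{Pro}

\begin{proof}
We use induction on $\dim V$, and may assume $V\neq0$. Put $V'=V(X)$. The projective cover $\mathcal P$ of $\varphi_X$ is a direct summand of $\Ind_{U_X}^{I(V)}\psi_X$. So $\Hom_{\cO I(V)}(\mathcal P,\omega_\cO)$ is a direct summand of $\Wh_X$, and it is projective over $\cO I(V')$ by Proposition \ref{transfer}. Let $\Psi$ be the character of its dual. For every character $\pi'$ of $I(V')$, the multiplicity of $\varphi_X$ in $\Theta(\pi')$ is $\langle\pi',\Psi\rangle$.

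Taking $\pi'=\pi_{X'}$, we find a modular constituent $\varphi'$ of $\pi_{X'}$ with $\langle\varphi',\Psi\rangle>0$. As $\Psi$ comes from a summand of the dual of $\Wh_X$, we have $m_{X'}(\varphi')>0$. Thus $\varphi'=\varphi_{X'}$.

Now take $\pi'=\Ind_{B(V')}^{I(V')}\theta_V$. By induction $\varphi_{X'}$ is a modular constituent of $\pi'$, so $\langle\pi',\Psi\rangle>0$. Hence $\varphi_X$ occurs in $M(V,V')$, and Lemma \ref{kudla} applies.
\end{proof}

\subsection{Proof of the theorem}

Put $S=I(V)\cap\mathrm{SL}(V)$. Call $X$ \emph{very even} if $V$ is orthogonal and all Jordan blocks of $X$ have even size. The normal form \cite[IV.2]{SS} shows that very even elements with the same Jordan type are $I(V)$-conjugate, and that every other nilpotent $I(V)$-class is a single $S$-class.

Define a character $\sigma_X$ of $S$ as follows. If $X$ is very even, $\sigma_X$ is the permutation character on the $S$-orbit of the flag $\cF^X$. Otherwise $\sigma_X=\pi_X|_S$.

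\begin{Lem}\label{even}
If $r(Y)\geq r(X)$, then $m_Y(\sigma_X)$ is $1$ if $Y$ is $S$-conjugate to $X$, and $0$ otherwise.
\end{Lem}

\begin{proof}
By Proposition \ref{pi} we may assume that $X$ is very even, so that $\cF^X$ jumps in odd degrees only. Grade $V$ according to $Y$. Call a flag $\cF\in S\cF^X$ \emph{relevant} if $\psi_Y$ is trivial on its stabiliser in $U_Y$. By the Mackey formula, $\langle\sigma_X|_{U_Y},\psi_Y\rangle$ is the number of $U_Y$-orbits of relevant flags. Relevance is preserved by $N_Y$. By the Bruhat decomposition, every $N_Y$-orbit contains a flag of graded subspaces.

If $\cF$ is graded, so is its stabiliser $\mathfrak q$ in $\g$. Then $\cF$ is relevant if and only if $Y\in\mathfrak q^\perp$, that is, $Y\cF_i\subset\cF_{i-2}$ for all $i$. In that case, for $j\geq1$,
\[
\rk Y^j\leq\dim Y^j\cF_j+\dim V/\cF_j\leq\dim\cF_{-j}+\dim V/\cF_j=\rk X^j .
\]
As $r(Y)\geq r(X)$, equality holds throughout. So $Y^j\cF_j=\cF_{-j}$, which forces $\cF=\cF^Y$. Moreover $Y$ has the Jordan type of $X$, so that $U_Y=N_Y$.

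Hence $m_Y(\sigma_X)$ is $1$ if $\cF^Y\in S\cF^X$, and $0$ otherwise. In the first case $Y=gXg^{-1}$ with $g\in I(V)$, and $g\cF^X\in S\cF^X$. The stabiliser of the Lagrangian $\cF^X_0$ lies in $S$, so $g\in S$.
\end{proof}

Assume now that $F$ does not induce a triality. Then, for a suitable space $V$, either $G=S$, or $\dim V$ is even and $G=\widetilde S/\F_q^\times$. Here $\widetilde S$ is the group of rational points of the connected group of similitudes. In the second case $G$ contains $S/\{\pm1\}$ with index $2$. In both cases the unipotent classes of $G$ correspond to the $G$-classes of nilpotent elements of $\g$.

\begin{The}\label{main}
For every nilpotent $X\in\g$ there is a character $\chi_X\in B_1(G)$ with the following property: if $r(Y)\geq r(X)$, then $m_Y(\chi_X)$ is $1$ if $Y$ is $G$-conjugate to $X$, and $0$ otherwise. When $X$ runs over representatives of the $G$-classes, the $\chi_X$ form a unitriangular basic set for the unipotent blocks.
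\end{The}

\begin{proof}
The second assertion follows from the first and Proposition \ref{criterion}: list the classes by increasing $r(X)$, and take the GGGRs as projective characters.

Let $\chi$ be the irreducible constituent of $\sigma_X$ with $m_X(\chi)=1$. By Lemma \ref{even} it has the required multiplicities for the group $S$. Let $\varphi$ be its modular constituent with $m_X(\varphi)=1$, and let $\beta_S$ be the permutation character of $S$ on the cosets of a Borel subgroup. We claim that $\varphi$ occurs in $\beta_S$. This is clear if $X$ is very even. Otherwise $\varphi$ occurs in $\varphi_X|_S$, and the claim follows from Proposition \ref{block}, since $\Ind_{B(V)}^{I(V)}1$ restricts to $\beta_S$ or $2\beta_S$. Thus $\chi\in B_1(S)$, which settles the case $G=S$.

Let $G=\widetilde S/\F_q^\times$. The element $-1$ acts trivially on $\sigma_X$, and $C_{\widetilde S}(X)$ fixes $\sigma_X$. This holds by Proposition \ref{pi}, or by definition if $X$ is very even. By uniqueness, the same is true of $\chi$. Let $\chi_X$ be an irreducible character of $G$ above $\chi$. If $\chi$ is $G$-stable, then $\chi_X$ restricts to $\chi$. If not, it restricts to $\chi+{}^h\chi$ for some $h\in\widetilde S$. In this case $h^{-1}Xh$ is not $S$-conjugate to $X$, since $C_{\widetilde S}(X)$ fixes $\chi$, and so $m_X({}^h\chi)=0$. Either way $\chi_X$ has the required multiplicities.

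Finally, as the index is $2$, only one irreducible Brauer character of $G$ lies above $\varphi$. It occurs in $\chi_X$. It also occurs in the permutation character of $G$ on the cosets of a Borel subgroup, which restricts to $\beta_S$. Hence $\chi_X\in B_1(G)$.
\end{proof}

\begin{Rk}
As in \cite{Ch}, the basic set is indexed by the unipotent classes of $G$, and within one geometric class its scalar products with the GGGRs form an identity matrix. Equality in Lemma \ref{count} is now a consequence of the construction. We do not claim that our characters coincide with those of \cite{GH08,Ta13}, to which Proposition \ref{criterion} applies equally well.
\end{Rk}

\section{A basic set for the triality groups}

It remains to treat $G={}^3D_4(q)$, which has seven unipotent classes \cite{DeMi}. Its $2$-decomposition numbers were studied in detail by Himstedt \cite{Hi}. We verify Proposition \ref{criterion} directly, from three character degrees.

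\subsection{Parabolic subgroups}

The relative root system has type $G_2$. Let $a$ and $b$ be the short and long simple roots, so that $|U_a|=q^3$ and $|U_b|=q$. Let $P=L_PU_P$ and $Q=L_QU_Q$ be the standard maximal parabolic subgroups with $U_a\subset L_P$ and $U_b\subset L_Q$. The group $U_P$ is a Heisenberg group of order $q^9$ with centre $Z=U_{3a+2b}$, and its non-linear irreducible characters have degree $q^4$. Put
\[
H_1=U_{a+b}U_{2a+b}U_{3a+b}Z,\qquad H_2=U_{2a+b}U_{3a+b}.
\]

The linear characters of $U_P$ are the rational points of the space of $2\times2\times2$ tensors, on which the Levi subgroup acts as $\mathrm{GL}_2^{\otimes3}$ and $F$ permutes the factors cyclically. The non-zero $F$-stable orbits are those of $e_{111}$, of $e_{211}+e_{121}+e_{112}$, and of $e_{111}+e_{222}$. The first gives one $L_P$-orbit $\Omega_1$, containing the non-trivial characters that are trivial on $H_1$. The second gives one orbit $\Omega_2$, containing the other non-trivial linear characters that are trivial on $H_2$. The stabiliser of the third tensor is a two-dimensional torus extended by inversion. By the Lang--Steinberg theorem it gives two orbits $\Omega_\pm$, whose members we call \emph{generic}. The sizes are
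\[
|\Omega_1|=(q^3+1)(q-1),\quad|\Omega_2|=(q^3+1)(q^4-q),\quad|\Omega_\pm|=\frac{q^3(q^6-1)(q-1)}{2(q^2\pm q+1)},
\]
and they add up to $q^8-1$.

Let $\varepsilon$ be the quadratic character of $P$ obtained from $\xi$ and the action on $Z$. By Harish-Chandra theory, $\Ind_P^G1=\chi_1+\chi_2+\chi_4+\chi_5$, where $\chi_1=1$ and $\chi_4,\chi_5$ correspond to the two-dimensional characters of the Weyl group. Let $\chi_3$ be the smaller of the two constituents of $\Ind_P^G\varepsilon$. We have the following values (see \cite{DeMi} for the degrees).
\[
\begin{array}{c|ccc}
\chi&\chi_3&\chi_4&\chi_5\\\hline
\chi(1)&q^8+q^4+1&\frac12q^3(q^3+1)^2&\frac12q^3(q+1)^2(q^4-q^2+1)\\[2pt]
\dim\chi^{U_P}&q^3+2&q^3+1&q^3+1
\end{array}
\]
For the last row, note that $\chi_4^{U_P}=\chi_5^{U_P}=1+\mathrm{St}$. The Harish-Chandra restriction of $\chi_3$ to a maximally split torus is the sum of the three characters of order $2$. So $\chi_3^{U_P}$ is the sum of $\varepsilon$ and an irreducible principal series character of degree $q^3+1$.

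\subsection{End of the proof}

\begin{Pro}\label{triality}
The unipotent blocks of ${}^3D_4(q)$ have a unitriangular basic set.
\end{Pro}

\begin{proof}
The characters $\Ind_P^G1$ and $\Ind_P^G\varepsilon$ agree on unipotent elements. By the Bruhat decomposition, the orbits of $U_P$ on $G/P$ are a fixed point, a regular orbit and, for $i=1,2$, a family of $q^3+1$ orbits with stabilisers conjugate to $H_i$. So in $\Ind_P^G1$ the members of $\Omega_1$, $\Omega_2$ and $\Omega_\pm$ have multiplicities $3$, $2$ and $1$.

Let $\chi\in\{\chi_3,\chi_4,\chi_5\}$. Let $n_1\leq3$ and $n_2\leq2$ be the multiplicities of the members of $\Omega_1$ and $\Omega_2$ in $\chi$, and let $\gamma$ be the number of its generic constituents. Then $\gamma$ is $0$, $|\Omega_\pm|$ or $|\Omega_+|+|\Omega_-|=q^3(q^4-1)(q-1)$. So $q^3$ divides $\gamma$, and $q^4$ divides $\gamma$ only if $\gamma=0$. Counting dimensions gives
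\[
\chi(1)-\dim\chi^{U_P}\equiv(q^3+1)\big(n_1(q-1)-n_2q\big)+\gamma\pmod{q^4}.
\]
The left side is $-1$ modulo $q^3$. Since $q\geq3$, this forces $n_1=1$ and then $n_2=1$. The congruence now shows that $\gamma=0$ for $\chi_3$, and that $\gamma\neq0$ for $\chi_4$ and $\chi_5$. By subtraction, $\chi_2$ has $n_1=1$ and $n_2=0$.

Take $\lambda_1=1$, $\lambda_2\in\Omega_1$, $\lambda_3\in\Omega_2$, and generic constituents $\lambda_4$ of $\chi_4$ and $\lambda_5$ of $\chi_5$. Put $\Phi_i=\Ind_{U_P}^G\lambda_i$. As generic characters occur only once in $\Ind_P^G1$, the matrix $(\langle\chi_i,\Phi_j\rangle)_{i,j\leq5}$ is lower unitriangular.

The group $U_Q$ has the quotient $U_a\times U_{a+b}\simeq\F_{q^3}^2$. In it, the $L_Q$-conjugates of $U_a$ and of $U_{a+b}$ become the lines $\F_{q^3}v$ with $0\neq v\in\F_q^2$. Choose $\nu\in\F_{q^3}\setminus\F_q$. The character $\lambda_6(t_1,t_2)=\psi(\mathrm{Tr}_{\F_{q^3}/\F_q}(t_1+\nu t_2))$ is non-trivial on each of these lines. Put $\Phi_6=\Ind_{U_Q}^G\lambda_6$.

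Let $R\in\{P,Q\}$. By the Mackey formula, a double coset $QwR$ can contribute to $\langle\Ind_R^G1,\Phi_6\rangle$ only if ${}^wR$ contains neither $U_a$ nor $U_{a+b}$. Then $-a$ and $-a-b$, two short roots at an angle of $120^\circ$, are roots of ${}^wU_R$. This is impossible for $R=P$. For $R=Q$ it singles out the big cell, which is one regular $U_Q$-orbit. So $\Phi_6$ is orthogonal to $\chi_1,\dots,\chi_5$, and $\Ind_Q^G1$ has a constituent $\chi_6$ with $\langle\chi_6,\Phi_6\rangle=1$.

Finally let $\Phi_7$ be the Gelfand--Graev character. It contains the Steinberg character $\chi_7$ once. It is orthogonal to $\Ind_P^G1$ and $\Ind_Q^G1$, hence also to $\Ind_P^G\varepsilon$, and so to $\chi_1,\dots,\chi_6$. All seven characters lie in $B_1(G)$ by \S1.1, and Proposition \ref{criterion} applies.
\end{proof}

Theorem \ref{main} and Proposition \ref{triality} together prove the theorem of the introduction.

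\begin{thebibliography}{BMSZ17}

\bibitem[BMSZ17]{BMSZ} D.~Barbasch, J.-J.~Ma, B.~Sun and C.-B.~Zhu, \emph{Special unipotent representations of real classical groups: construction and unitarity}, arXiv:1712.05552.

\bibitem[BM89]{BM} M.~Brou\'e and J.~Michel, \emph{Blocs et s\'eries de Lusztig dans un groupe r\'eductif fini}, J. Reine Angew. Math. 395 (1989).

\bibitem[BDT20]{BDT} O.~Brunat, O.~Dudas and J.~Taylor, \emph{Unitriangular shape of decomposition matrices of unipotent blocks}, Ann. of Math. 192 (2020).

\bibitem[CE04]{CE} M.~Cabanes and M.~Enguehard, \emph{Representation theory of finite reductive groups}, Cambridge University Press, 2004.

\bibitem[Cha18]{Ch} R.~Chaneb, \emph{Basic sets for unipotent blocks of finite reductive groups in bad characteristic}, arXiv:1807.11325.

\bibitem[DeM87]{DeMi} D.~I.~Deriziotis and G.~O.~Michler, \emph{Character table and blocks of finite simple triality groups ${}^3D_4(q)$}, Trans. Amer. Math. Soc. 303 (1987).

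\bibitem[DiM91]{DM} F.~Digne and J.~Michel, \emph{Representations of finite groups of Lie type}, Cambridge University Press, 1991.

\bibitem[Gec94]{Ge94} M.~Geck, \emph{Basic sets of Brauer characters of finite groups of Lie type, III}, Manuscripta Math. 85 (1994).

\bibitem[GH08]{GH08} M.~Geck and D.~H\'ezard, \emph{On the unipotent support of character sheaves}, Osaka J. Math. 45 (2008).

\bibitem[GH91]{GH91} M.~Geck and G.~Hiss, \emph{Basic sets of Brauer characters of finite groups of Lie type}, J. Reine Angew. Math. 418 (1991).

\bibitem[G\'er77]{Ger} P.~G\'erardin, \emph{Weil representations associated to finite fields}, J. Algebra 46 (1977).

\bibitem[GZ14]{GZ} R.~Gomez and C.-B.~Zhu, \emph{Local theta lifting of generalized Whittaker models associated to nilpotent orbits}, Geom. Funct. Anal. 24 (2014).

\bibitem[GuH07]{GuHa} S.~Gurevich and R.~Hadani, \emph{The geometric Weil representation}, Selecta Math. 13 (2007).

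\bibitem[Him07]{Hi} F.~Himstedt, \emph{On the $2$-decomposition numbers of Steinberg's triality groups ${}^3D_4(q)$, $q$ odd}, J. Algebra 309 (2007).

\bibitem[Kaw85]{Ka} N.~Kawanaka, \emph{Generalized Gelfand--Graev representations and Ennola duality}, in: Algebraic groups and related topics, Adv. Stud. Pure Math. 6, 1985.

\bibitem[KP82]{KP} H.~Kraft and C.~Procesi, \emph{On the geometry of conjugacy classes in classical groups}, Comment. Math. Helv. 57 (1982).

\bibitem[Kud86]{Ku} S.~Kudla, \emph{On the local theta-correspondence}, Invent. Math. 83 (1986).

\bibitem[Lus92]{Lu92} G.~Lusztig, \emph{A unipotent support for irreducible representations}, Adv. Math. 94 (1992).

\bibitem[MQZ22]{MQZ} J.-J.~Ma, C.~Qiu and J.~Zou, \emph{Generic Hecke algebra and theta correspondence over finite fields}, arXiv:2208.00431.

\bibitem[Rot24]{Ro} M.~Roth, \emph{Unitriangularity of decomposition matrices of the unipotent $\ell$-blocks for simple adjoint exceptional groups}, arXiv:2402.17616.

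\bibitem[SS70]{SS} T.~A.~Springer and R.~Steinberg, \emph{Conjugacy classes}, in: Seminar on algebraic groups and related finite groups, Lecture Notes in Math. 131, Springer, 1970.

\bibitem[Tay13]{Ta13} J.~Taylor, \emph{On unipotent supports of reductive groups with a disconnected centre}, J. Algebra 391 (2013).

\bibitem[Tay16]{Ta16} J.~Taylor, \emph{Generalized Gelfand--Graev representations in small characteristics}, Nagoya Math. J. 224 (2016).

\bibitem[Wan26]{Wa} Z.~Wang, \emph{Rational wavefront sets and the descent method for finite classical groups}, arXiv:2606.09230.

\end{thebibliography}

\end{document}
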